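\documentclass[english,DIV=calc]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel,lmodern,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\bc}{\beta_{\mathrm{crit}}}
\newcommand{\NG}{\mathrm{NG}}
\newcommand{\EW}{\mathrm{EW}}
\newcommand{\D}{\mathcal D}

\title{Dynamical Gibbs\,--\,non-Gibbs transitions in the Curie--Weiss Potts model at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $q$-state Curie--Weiss Potts model in zero field under independent symmetric spin flips. K\"ulske and Mei\ss ner treated $q=3$ and $\beta<3$. For all $q\ge3$ we show that a single critical curve separates the Gibbs from the non-Gibbs region. For $q=3$ and every $\beta\ge4\log2$ the Gibbs property is lost at a sharp time and never recovered. We obtain the recovery time for $8/3<\beta<4\log 2$ in closed form. We also show that just above $\beta=8/3$ the Gibbs property is lost and recovered at least twice, which corrects the published phase diagram. Finally we determine the limiting trajectory of bad empirical measures as $\beta\to\infty$.
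\end{abstract}

\section{Introduction}

\subsection{Research context}

A Gibbs measure can lose the continuity of its conditional probabilities under a stochastic dynamics \cite{EFHR}. For mean-field models this is expressed by the sequential Gibbs property of K\"ulske and Le Ny \cite{KL}. The Curie--Weiss Ising model is well understood \cite{KL,EK,FHM}, including the fact that at low temperature the first bad magnetizations are not symmetric. For a Hamilton--Jacobi approach see \cite{KRZ}, and for Potts models on trees see \cite{BKS}.

The work closest to ours is that of K\"ulske and Mei\ss ner \cite{KM}. Using singularity theory, computer algebra and numerics, and building on \cite{KMstatic}, they described the bad empirical measures of the three-state model for $\beta<3$. They found three regimes: Gibbs at all times (I), loss with recovery (II), and loss without recovery (III). They left $\beta\ge3$ open, because their comparison with the static model appears to break down there. We know of no later treatment of that range.

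We use global monotonicity arguments in place of a classification of singularities. These apply at all temperatures and for all $q\ge3$. The only numerical input consists of a few values of elementary functions.

\subsection{Overview and organization of the paper}

One difficulty is specific to this problem. Stationary points of the conditional potential leave the simplex of admissible conditionings as time passes, and may take a hidden phase transition with them. This is what causes recovery, and it has to be excluded at low temperature. We construct two deformations which control the boundary of the simplex. One acts on the temperature and preserves global minimality. The other acts on time and makes a stationary point less stable.

Section~\ref{sec:main} states the results and says what remains open. Section~\ref{sec:potential} relates bad points to minimizers of a potential. Section~\ref{sec:recovery} treats the critical curve and recovery, Section~\ref{sec:loss} loss without recovery, and Section~\ref{sec:low} the limit $\beta\to\infty$.

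\subsection{The model and sequential Gibbsianness}

Fix $q\ge3$. On $\{1,\dots,q\}^n$ let $\mu_{n,\beta}(\sigma)\propto\exp(\frac\beta{2n}\sum_{i,j}\delta_{\sigma_i,\sigma_j})$. The spins evolve independently with transition probabilities
\[
p_t(a,b)=\frac{1+\theta1_{a=b}}{q+\theta},\qquad \theta=e^{g}-1=\frac q{e^{qt}-1},
\]
and $\mu_{n,\beta,t}(\eta)=\sum_\sigma\mu_{n,\beta}(\sigma)\prod_ip_t(\sigma_i,\eta_i)$. For $q=3$ this is the model of \cite{KM}, with $g=g_t$. Both $\theta$ and $g$ decrease from $\infty$ to $0$ as $t$ increases. We use $t$, $\theta$ and $g$ interchangeably, with matching subscripts.

Let $\Delta$ be the simplex of probability vectors on $\{1,\dots,q\}$, with vertices $e_a$. Let $u_k$ be the uniform distribution on $\{1,\dots,k\}$ and $u=u_q$.

\begin{definition}
A point $\alpha\in\Delta$ is \emph{good} if $\mu_{n,\beta,t}(\,\cdot\,|\eta_{n,2},\dots,\eta_{n,n})$ converges to one and the same limit $\gamma(\cdot|\alpha)$ whenever $\frac1{n-1}\sum_{i=2}^n\delta_{\eta_{n,i}}\to\alpha$. The other points are \emph{bad} and form the set $\mathcal B(\beta,t)$. The model is \emph{(sequentially) Gibbs} if $\mathcal B(\beta,t)=\emptyset$.
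\end{definition}

\section{Dynamical Gibbs\,--\,non-Gibbs transitions: main results}\label{sec:main}

Put
\[
\beta_c=\frac{2(q-1)}{q-2}\log(q-1),\qquad \beta_0=\frac{4(q-1)}q,\qquad
1+\theta_R(\beta)=(q-1)\,e^{-\frac{\beta(q-2)}{2(q-1)}},
\]
and $\theta_0=\theta_R(\beta_0)>0$. Here $\beta_c$ is the static transition point \cite{EW}. The curve $g=g_R(\beta)$, $\beta_0<\beta<\beta_c$, is the coexistence line of the static model in the field $ge_1$ \cite{BCC,BGRW,GRW}. For $q=3$ we have $\beta_c=4\log2$ and $\beta_0=8/3$. Let
\[
\beta_\sharp=\beta_c\quad\text{if }q=3\text{ or }q\ge600,\qquad \beta_\sharp=2\log q+2\quad\text{otherwise}.
\]
The \emph{star} $\mathcal Y$ is the set of $\alpha\in\Delta$ whose largest coordinate occurs at least twice. For $q=3$ it consists of the three segments from the center to the midpoints of the edges.

\begin{theorem}\label{thm:main}
For every $t>0$ there is $\bc(t)\in[2,\infty)$ such that the model is Gibbs at time $t$ for $\beta<\bc(t)$ and is not Gibbs for $\beta>\bc(t)$. Put $\beta_\NG=\inf_t\bc(t)$. Then $\beta_\NG\le\beta_0$, and the following holds.
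\begin{enumerate}
\item[(I)] For $\beta<\beta_\NG$ the model is Gibbs at all times.
\item[(II)] For $\beta_\NG<\beta<\beta_c$ it is Gibbs at small and at large times, but not at all times.
\begin{enumerate}
\item[(a)] If $\beta_0<\beta<\beta_c$, it is non-Gibbs for $t_0<t<t_R(\beta)$ and Gibbs for all $t>t_R(\beta)$.
\item[(b)] If $q\in\{3,4,5\}$, there is $\varepsilon>0$ such that for $\beta_0<\beta<\beta_0+\varepsilon$ the Gibbs property is lost and recovered at least twice.
\end{enumerate}
\item[(III)] For $\beta\ge\beta_c$ it is Gibbs at small times and non-Gibbs for all $t>t_0$.
\begin{enumerate}
\item[(a)] If $\beta\ge\beta_\sharp$, it is Gibbs if and only if $t\le t_\NG(\beta)$. Here $t_\NG(\beta)$ is the first time at which the potential \eqref{eq:G} has a degenerate stationary point for some $\alpha\in\Delta$.
\item[(b)] If $\beta>\beta_c$, then $\mathcal B(\beta,t)=\mathcal Y$ for all large $t$.
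\end{enumerate}
\end{enumerate}
\end{theorem}

For $q=3$, part (III) extends the sharp loss without recovery of \cite[Theorem~2]{KM} from $4\log2<\beta<3$ to all $\beta\ge4\log2$. Part (II.a) identifies the Maxwell triangle exit line, computed numerically in \cite{KM}, as $g=\log2-\beta/4$. Part (II.b) shows that case (II) of that theorem, which has one interval of non-Gibbs times, is not correct just above $8/3$. A formal expansion, which we do not use, suggests that this window has width of order $10^{-4}$, so it is easily missed numerically.

The second theorem describes the bad set at very low temperature. Put
\[
h_*(\alpha)=\frac{1-|\alpha|^2}{2(1-\max_a\alpha_a)},\qquad h_*(e_a)=1 .
\]
This is a continuous function on $\Delta$ with values in $[\frac12,1]$, and $h_*(\alpha)\ge\max_a\alpha_a$.

\begin{theorem}\label{thm:low}
Fix $q\ge3$ and let $\beta\to\infty$.
\begin{enumerate}
\item[(a)] The loss time satisfies $g_\NG=\beta-2+O(\beta e^{-\beta/2})$.
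\item[(b)] If $g=h\beta$ with $h\in(0,1)$ fixed, then $\mathcal B(\beta,t)$ converges in Hausdorff distance to
\[
\mathcal S_h=\{\alpha: h_*(\alpha)=h\}\cup\{\alpha\in\mathcal Y:h_*(\alpha)\ge h\}.
\]
\item[(c)] For all large $\beta$ there is $t_\EW(\beta)$ such that $u$ is good for $t<t_\EW$ and $\mathcal B(\beta,t)=\mathcal Y$ for $t\ge t_\EW$. It satisfies $g_\EW=\frac\beta2-(q-1+o(1))e^{-\beta/2}$.
\end{enumerate}
\end{theorem}

For $q=3$ the maximum of $h_*$ on $\mathcal Y$ is $4-2\sqrt3\approx0.536$. For larger $h$, the set $\mathcal S_h$ consists of three arcs which cut off the corners and avoid $\mathcal Y$. For $\frac12<h<4-2\sqrt3$ it encloses four islands, one at the center and one at each edge midpoint, joined by three segments. For $h\le\frac12$ it is the star. In regime (III) of \cite{KM} every non-empty bad set meets $\mathcal Y$. So that sequence of shapes does not persist at low temperature.

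We do not obtain the exact list of intermediate shapes at moderate $\beta\ge3$, nor Theorem~\ref{thm:low}(c) for all $\beta>\beta_c$. For $4\le q<600$, sharpness of the loss time remains open for $\beta_c\le\beta<2\log q+2$, an interval of length less than $2$. We neither use nor rederive the numerical thresholds and shapes of \cite{KM}.

\section{Infinite-volume limit of conditional probabilities}\label{sec:potential}

For $M\in\mathbb R^q$ put $Z=\sum_ae^{M_a}$ and $x_a=e^{M_a}/Z$. Define probability vectors
\[
\Gamma_b=(1-\kappa_b)x+\kappa_be_b,\qquad \kappa_b=\frac{z_b}{1+z_b},\qquad z_b=\theta x_b,
\]
so that $\Gamma_{ba}\propto e^{M_a+g1_{a=b}}$. With $A=\beta\alpha$, the potential is
\begin{equation}\label{eq:G}
G_\alpha(M)=\tfrac12|M|^2-\sum_bA_b\log(Z+\theta e^{M_b}).
\end{equation}
It is $\beta$ times the Hubbard--Stratonovich transform of \cite{KM}, evaluated at $m=M/\beta$. ``Minimizer'' will mean global minimizer. The gradient is $M-\sum_bA_b\Gamma_b$, so stationary points lie in the relative interior of $\beta\Delta$. The Hessian is $I-C$, where $C$ has the quadratic form $C[v]=\sum_bA_b\Var_{\Gamma_b}(v)$. We write $\Lambda$ for the largest eigenvalue of $C$. At a stationary point $M=\beta m$, the law of total variance gives
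\begin{equation}\label{eq:var}
C[v]=\beta\Var_m(v)-\beta\Var_\alpha\big(b\mapsto\langle\Gamma_b,v\rangle\big)\le\sum_aM_av_a^2 .
\end{equation}
If $M_2=\dots=M_q=\mu$, the non-zero eigenvalues of $\beta\Cov(m)$ are
\begin{equation}\label{eq:axis}
\mu\quad\text{and}\quad q\mu m_1=\frac{4\beta}{\beta_0}\,m_1(1-m_1).
\end{equation}

The first part of the next lemma is proved in \cite{KM} for $q=3$.

\begin{lemma}\label{lem:good}
If $G_\alpha$ has a unique minimizer, then $\alpha$ is good. On the set of good points there is a continuous map $\alpha\mapsto M(\alpha)$ such that $M(\alpha)$ minimizes $G_\alpha$ and has all permutation symmetries of $\alpha$.
\end{lemma}

\begin{proof}
A Gaussian integration gives $\mu_{n,\beta,t}(\eta)\propto\int e^{-n|M|^2/2\beta}\prod_i(Z+\theta e^{M_{\eta_i}})\,dM$. Hence the conditional probability of $\eta_1=b$ is the mean of $(1+\theta x_b)/(q+\theta)$ under the density proportional to $Ze^{-|M|^2/2\beta}e^{-(n-1)G_{\alpha_n}/\beta}$. Here $\alpha_n$ is the empirical measure of the conditioning. If the minimizer is unique, this density concentrates on it, and $\gamma(b|\alpha)=(1+\theta x_b)/(q+\theta)$.

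The function $\alpha\mapsto-\min G_\alpha$ is convex. Each minimizer gives the subgradient $(\beta\log(1+\theta x_b))_b$ modulo constants, and this determines the minimizer. So the minimizer is unique at points of differentiability, which are dense. By a diagonal argument, $\gamma$ is continuous on the set of good points. Limits of minimizers are minimizers, so at every good point $\gamma$ has the above form for some minimizer $M(\alpha)$. The symmetry follows from that of the model.
\end{proof}

Put $\varphi(s)=se^{-s}$ and
\[
W=\frac1{q+\theta}\sum_a\varphi(M_a),\qquad \lambda=WZ,\qquad
\D_\theta=\{M\in\beta\Delta:\varphi(M_a)\ge W\text{ for all }a\}.
\]

\begin{lemma}\label{lem:stat}
\begin{enumerate}
\item[(a)] Every $M$ with $\sum_aM_a=\beta$ is stationary for exactly one $A\in\mathbb R^q$ with $\sum_aA_a=\beta$, namely
\begin{equation}\label{eq:A}
A_a=\Big(\frac{M_a}{x_a}-\lambda\Big)\Big(x_a+\frac1\theta\Big)=(\varphi(M_a)-W)\Big(e^{M_a}+\frac Z\theta\Big).
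\end{equation}
Thus $\D_\theta$ is the set of stationary points of all $G_\alpha$, $\alpha\in\Delta$. It is compact and increases with $\theta$.
\item[(b)] If $M$ minimizes $G_\alpha$ and $\alpha_a>\alpha_b$, then $M_a>M_b$.
\item[(c)] $G_\alpha$ has finitely many stationary points. If all of them are local minimizers, there is only one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Stationarity reads
\begin{equation}\label{eq:stat}
M_a=\lambda x_a+A_a\kappa_a,\qquad \lambda=\sum_bA_b(1-\kappa_b).
\end{equation}
Solving the first equation for $A_a$ and inserting it in the second gives $\lambda=WZ$ and \eqref{eq:A}.

(b) If $M_a<M_b$, exchanging the two coordinates lowers $G_\alpha$. Equality is excluded by \eqref{eq:A}.

(c) We use an argument recently applied to Gaussian mixtures; see \cite{AR,Ok}, the latter of which attributes it to Wang. Ax's theorem \cite{Ax} says that if $r\ge1$ analytic germs $y_i$ in one variable are $\mathbb Q$-linearly independent modulo constants, then $\mathbb C(y_i,e^{y_i}:i\le r)$ has transcendence degree at least $r+1$ over $\mathbb C$.

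An infinite compact analytic set contains a non-constant analytic arc. Along an arc of stationary points, choose the $y_i$ among the $M_a$ as a basis of their $\mathbb Q$-span modulo constants. Then all $e^{M_a}$ are algebraic over $\mathbb C(e^{y_1},\dots,e^{y_r})$. By stationarity the $M_a$ are rational functions of the $e^{M_b}$. So the transcendence degree is at most $r$, a contradiction.

If all stationary points are local minimizers, their basins under the gradient flow are open and partition $\mathbb R^q$. Hence there is only one.
\end{proof}

By (a), $C$ and $\Lambda$ may be viewed as continuous functions of $(M,\theta)$. If $\Lambda<1$ on $\D_\theta$, the model is Gibbs by (c). This is so for $\beta<2$, since covariance matrices of probability vectors are at most $\frac12I$. It is also so for large $\theta$, since $\Gamma_{ba}\le e^\beta/\theta$ for $a\ne b$ on $\beta\Delta$.

\section{Recovery of the Gibbs property}\label{sec:recovery}

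\subsection{The critical curve}

\begin{proposition}\label{prop:beta}
If the model is Gibbs at $(\beta,t)$ and $\beta'<\beta$, then at $(\beta',t)$ every $G_\alpha$ has a unique minimizer.
\end{proposition}

\begin{proof}
Write $M=\Pi\log x+s\mathbf1$, where $\Pi$ is the orthogonal projection onto $\mathbf1^\perp$. Minimizing over $s$ gives $s=\beta/q$ and leaves, up to a constant,
\[
E_A(x)=\tfrac12|\Pi\log x|^2+\frac\beta q\sum_a\log x_a-\sum_aA_a\log(x_a+\theta^{-1}).
\]
Fix $x^0$, and let $A(\beta)$ be the vector \eqref{eq:A} for $M=\Pi\log x^0+\frac\beta q\mathbf 1$. Then $A(\beta)-A(\beta')=\frac{\beta-\beta'}q\dot A$, where
\[
\dot A_a=\Big(\frac1{x^0_a}-\nu\Big)(x_a^0+\theta^{-1}),\qquad \nu=\frac1{q+\theta}\sum_c\frac1{x_c^0}.
\]
Since $\sum_a x_a=1$, we have up to a constant
\[
E_{A(\beta)}(x)-E_{A(\beta')}(x)=\frac{\beta-\beta'}q\sum_a\big[\log x_a-\dot A_a\log(x_a+\theta^{-1})-\nu x_a\big].
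\]
The derivative of the $a$-th term has the sign of $(1/x_a-\nu)(x_a+\theta^{-1})-\dot A_a$. This is strictly decreasing in $x_a$ and vanishes at $x_a^0$. So the difference has its unique maximum at $x^0$. Consequently, if $x^0$ minimizes $E_{A(\beta)}$, it is the unique minimizer of $E_{A(\beta')}$.

Take $x^0$ from $M(\alpha)$ and put $\Psi_{\beta'}(\alpha)=A(\beta')/\beta'$. It remains to show that $\Psi_{\beta'}(\Delta)\supset\Delta$. These maps are continuous in $(\alpha,\beta')$, take values in the hyperplane spanned by $\Delta$, and $\Psi_\beta$ is the identity. Let $\alpha\in\partial\Delta$, and choose $a$ with $x^0_a$ minimal. Then $\alpha_a=0$ by Lemma~\ref{lem:stat}(b), and $\dot A_a>0$. So $\Psi_{\beta'}(\alpha)\notin\Delta$ for every $\beta'<\beta$. By homotopy invariance of the degree, $\Psi_{\beta'}(\Delta)$ contains the interior of $\Delta$. Being compact, it contains $\Delta$.
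\end{proof}

We define $\bc(t)$ as the supremum of the $\beta$ for which the model is Gibbs at time $t$. It is finite by Lemma~\ref{lem:apriori} below. This proves the first assertion of Theorem~\ref{thm:main} and part (I).

\subsection{The Maxwell triangle exit line}

For weights $f_a>0$ consider the static free energy on $\Delta$,
\[
I_f(m)=\sum_am_a\log\frac{m_a}{f_a}-\frac\beta2|m|^2 .
\]
For $f=\mathbf1+\theta e_1$ we have $G_{e_1}(M)=\min_m[\frac12|M-\beta m|^2+\beta I_f(m)]$, so the minimizers of these two functions correspond. We write $H(\cdot|\cdot)$ for relative entropy.

\begin{lemma}\label{lem:transfer}
Suppose $I_{\mathbf1+\theta\omega}$ has a unique minimizer $m(\omega)$ for each $\omega\in\Delta$. Then every $G_\alpha$ has a unique minimizer. It equals $\beta m(\omega)$ for some $\omega$ with the same support as $\alpha$.
\end{lemma}

\begin{proof}
Let $m=m(\omega)$ and $M=\beta m$. Stationarity for $I_f$ gives $\varphi(M_a)=W(1+\theta\omega_a)$. By \eqref{eq:A}, $M$ is stationary for some $\alpha(\omega)\in\Delta$ with the same support as $\omega$. Unique minimality of $m$ means $H(m'|m)>\frac\beta2|m'-m|^2$ for all $m'\ne m$. Hence for $v\ne0$
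\[
\log\sum_am_ae^{v_a}=\max_{m'}\,[\langle m',v\rangle-H(m'|m)]<\langle m,v\rangle+\frac{|v|^2}{2\beta}.
\]
Since $m=\sum_b\alpha_b\Gamma_b$, Jensen's inequality gives
\[
G_\alpha(M+v)-G_\alpha(M)=\langle M,v\rangle+\tfrac12|v|^2-\sum_bA_b\log\sum_a\Gamma_{ba}e^{v_a}>0 .
\]
The map $\omega\mapsto\alpha(\omega)$ is continuous and sends every face of $\Delta$ into itself. It is therefore onto.
\end{proof}

We use the reflection $m_1\leftrightarrow1-m_1$ of \cite{BGRW}, here with general weights. Let $\nu$ be a probability vector on $\{2,\dots,q\}$. Put $F=\sum_{a\ge2}f_a$, $\pi=(f_a/F)_{a\ge2}$ and $n(\nu)=|\nu|^2-\frac1{q-1}\ge0$. Then
\begin{equation}\label{eq:reflect}
I_f(p,(1-p)\nu)-I_f(1-p,p\nu)=(2p-1)\Big[\log\frac{F(1+\theta_R)}{(q-1)f_1}+\frac\beta2n(\nu)-H(\nu|\pi)\Big].
\end{equation}
In particular,
\begin{equation}\label{eq:half}
\text{if }\theta>\theta_R(\beta)\text{ and }e_1\text{ is good, then }M_1(e_1)\ge\beta/2 .
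\end{equation}
We also use the increasing function
\[
T(w)=1-e\varphi(1-w)=\sum_{i\ge2}\frac{i-1}{i!}w^i=\frac{w^2}2+\frac{w^3}3+\cdots,\qquad 0\le w\le1.
\]

\begin{lemma}\label{lem:static}
Let $\beta\ge\beta_0$, $0<\theta\le\theta_R(\beta)$ and $f=\mathbf1+\theta\omega$ with $\omega\in\Delta$. If $\theta=\theta_R(\beta)$, assume that $\omega$ is not a vertex. Then $I_f$ has a unique minimizer $m$, and $\beta\Cov(m)<I$.
\end{lemma}

\begin{proof}
Let $f_1\ge\dots\ge f_q$, let $m$ be a minimizer and $M=\beta m$. After permuting colors of equal weight, $M_1\ge\dots\ge M_q$. We have $\varphi(M_a)=Wf_a$. The Hessian of $I_f$ is $\beta\sum_a(1/M_a-1)\xi_a^2$ on $\sum_a\xi_a=0$, which forces $M_2\le1$.

\emph{Step 1: $M_1\le\beta/2$.} Write $m=(p,(1-p)\nu)$. Comparing $\nu$ with $\pi$ at fixed $p$ gives $H(\nu|\pi)\le\frac\beta2(1-p)n(\nu)$. The logarithm in \eqref{eq:reflect} is positive by assumption. So the bracket is positive, and $p\le\frac12$.

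\emph{Step 2.} Let $M\in\beta\Delta$ be any solution of $\varphi(M_a)=Wf_a$ with $M_q\le\dots\le M_2\le1\le M_1\le\beta/2$. Put $U=\beta-M_1$. We claim that
\begin{equation}\label{eq:Mstar}
M_2<M^*:=1-U(M_1-1)/M_1 .
\end{equation}
Put $K=2\beta/\beta_0\ge2$. Write $M_1=\frac{q-1}qs$ and $U=\frac{q-1}qs'$, where $s=K(1-r)$, $s'=K(1+r)$ and $0\le r<1$. Let $\bar M=U/(q-1)=s'/q$ and $w=1-\bar M$. Direct computation gives
\begin{align*}
L&:=\log\frac{(1+\theta_R)\varphi(\bar M)}{\varphi(M_1)}=2\artanh r-Kr=\log\frac{\varphi(s'/2)}{\varphi(s/2)},\\
N&:=M^*-\bar M=\frac2{1-r}-K(1+r).
\end{align*}
We have $\varphi(M_1)+\varphi(M_2)\le(2+\theta)W$ and $W\le\varphi(M_q)\le\varphi(\bar M)$. Hence
\begin{equation}\label{eq:L}
0\le\varphi(M_2)-\varphi(\bar M)\le\varphi(M_1)(e^L-1)\le(e^L-1)/e .
\end{equation}
If $L=0$, equality throughout forces $\theta=\theta_R$ and $\omega=e_1$. So $L>0$. From $2\artanh r\le2r+\frac{2r^3}{3(1-r^2)}$ and $K\ge2$ we get
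\[
L\le\rho N,\qquad \rho=\frac r{3(1+r)}=\frac{1-s/s'}6 .
\]
Thus $0<N\le w$, the upper bound because $M^*\le1$. By concavity of $\varphi$ on $[0,1]$,
\[
\varphi(M^*)-\varphi(\bar M)\ge\frac Nw\,\frac{T(w)}e\ge\frac Ne\Big(\frac w2+\frac{w^2}3\Big).
\]
By \eqref{eq:L}, the claim follows if $\rho\,(e^L-1)/L<w/2+w^2/3$. The conditions $\frac q{q-1}\le s\le s'$, $s'\ge2$, $\varphi(s'/2)>\varphi(s/2)$ and $L\le\rho w$ give the following bounds.
\[
\begin{array}{c|ccccc}
 & s'< & \rho< & (e^L-1)/L< & w> & w/2+w^2/3>\\\hline
q=3 & 2.601 & 0.0706 & 1.012 & 0.133 & 0.0723\\
q=4 & 2.88 & 0.09 & 1.07 & 0.28 & 0.14\\
q\ge5 & 3.52 & 0.12 & 1.07 & 0.29 & 0.14
\end{array}
\]
The required inequality holds in each row.

\emph{Step 3.} By \eqref{eq:Mstar}, a solution as in Step 2 satisfies
\begin{equation}\label{eq:stable}
\frac{M_1-1}{M_1}\sum_{a\ge2}\frac{M_a}{1-M_a}<1 .
\end{equation}
It also has $M_2<2-M_1$, since $U\ge M_1$. So $\varphi(M_2)<\varphi(M_1)$ and $f_2<f_1$.

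Let $\psi$ be the inverse of $\varphi|_{[0,1]}$ and $S(y)=y+\sum_{a\ge2}\psi(\varphi(y)f_a/f_1)$. An ordered minimizer is determined by $M_1$, which solves $S(y)=\beta$ in $(0,\beta/2]$. The function $S$ increases strictly on $(0,1]$. By \eqref{eq:stable}, $S'>0$ at every solution in $[1,\beta/2]$. So there is only one solution. In it, colors of equal weight have equal coordinates, so the initial permutation had no effect.

The Hessian of $I_f$ is positive definite. This is clear if $M_1<1$, and otherwise follows from \eqref{eq:stable} by Cauchy--Schwarz. It is equivalent to $\beta\Cov(m)<I$.
\end{proof}

Let $m^\circ=(\frac12,\frac1{2(q-1)},\dots,\frac1{2(q-1)})$. The point $\beta m^\circ$ is stationary for $\alpha=e_1$ exactly when $\theta=\theta_R(\beta)$.

\begin{proposition}\label{prop:mte}
For $\theta<\theta_0$ we have $\bc=\beta_R(\theta):=\frac{2(q-1)}{q-2}\log\frac{q-1}{1+\theta}$.
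\end{proposition}

\begin{proof}
The function $\beta_R$ is the inverse of $\theta_R$. For $\beta_0\le\beta<\beta_R(\theta)$ the model is Gibbs by Lemmas~\ref{lem:transfer} and~\ref{lem:static}.

Suppose it is Gibbs for some $\beta$ slightly above $\beta_R(\theta)$. On the segment from $u$ to $e_1$, the last $q-1$ coordinates of $M(\alpha)$ agree. By \eqref{eq:half} and continuity, $M(\alpha)=\beta m^\circ$ for some $\alpha$ on this segment. At $\beta=\beta_R(\theta)$ this point has $\Lambda=\beta/\beta_0>1$ by \eqref{eq:axis}. So $\Lambda>1$ also for nearby $\beta$, which is impossible at a minimizer.
\end{proof}

As $\theta$ runs through $(0,\theta_0)$, $\beta_R$ decreases from $\beta_c$ to $\beta_0$. Together with the remark after Lemma~\ref{lem:stat}, this proves $\beta_\NG\le\beta_0$, part (II.a), and the opening sentences of (II) and (III).

\subsection{A second loss and recovery}

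We need a criterion for the midpoint of an edge to be bad.

\begin{lemma}\label{lem:mid}
Let $\beta\le q$, and let $w\in(0,1)$ satisfy $\theta/(\theta+2)=T(w)\le\frac12$. Put $a=\frac12(\beta-(q-2)(1-w))$, and assume $a>0$. If
\[
P(w):=a-2a^2T(w)^2/\beta>1,
\]
then $u_2$ is bad.
\end{lemma}

\begin{proof}
Otherwise $M(u_2)=(a',a',\mu,\dots,\mu)$ with $\mu<a'$, so $\mu<1$. Since $A_q=0$, we have $(\theta+2)\varphi(\mu)=2\varphi(a')\le2/e$. Hence $\mu\le1-w$ and $a'\ge a$. For $b=1,2$ we have $\Gamma_{b1}+\Gamma_{b2}=2a'/\beta$ and $|\Gamma_{b1}-\Gamma_{b2}|=2a'T/\beta$. So
\[
\Lambda\ge\tfrac12C[e_1-e_2]=a'-2a'^2T^2/\beta .
\]
The right side increases in $a'\le\beta/2$. Thus $\Lambda\ge P(w)>1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:bump}
For every $q\ge3$ and every $\theta\ne\theta_0$ close enough to $\theta_0$, we have $\bc>\beta_0$.
\end{proposition}

\begin{proof}
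Let $\beta=\beta_0$ throughout. At $\theta=\theta_0$, the function $I_{\mathbf1+\theta e_1}$ has the unique minimizer $m^\circ$ \cite[Theorem~2.3]{GRW}. By Lemmas~\ref{lem:transfer} and~\ref{lem:static} and by \eqref{eq:var}, every $G_\alpha$ then has a unique minimizer. It is non-degenerate unless $\alpha$ is a vertex. Having a unique non-degenerate minimizer is an open condition on the parameters. So for $\theta$ near $\theta_0$ we only need to consider $\alpha$ near $e_1$.

Put $\epsilon=1-\alpha_1$, and let $M=\beta m$ be a stationary point near $\beta m^\circ$. For $a\ge2$, \eqref{eq:A} gives $\varphi(M_a)=W+O(\epsilon)$. These $M_a$ are close to $2/q<1$, so they differ from each other by $O(\epsilon)$.

Near $m^\circ$ the top eigenvalue of $\beta\Cov(m)$ is simple, hence smooth, and it is symmetric in $m_2,\dots,m_q$. By \eqref{eq:axis} it equals $4m_1(1-m_1)+O(\epsilon^2)$. The top eigenvector $v$ of $C$ is close to the direction $\Pi e_1$. Therefore $\langle\Gamma_1-\Gamma_b,v\rangle$ stays away from zero for $b\ge2$. Now \eqref{eq:var} gives, with some $c>0$,
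\[
\Lambda\le4m_1(1-m_1)-c\epsilon+O(\epsilon^2).
\]
So $\Lambda<1$ unless $\epsilon=0$ and $m=m^\circ$, which requires $\theta=\theta_0$.

Choose a small ball around $\beta m^\circ$ on which this estimate holds. Choose a smaller concentric ball on which $G_{e_1}$, at $\theta_0$, is strictly below its minimum over the boundary of the first. For nearby parameters, all minimizers lie in the smaller ball, and the gradient flow started there stays in the larger one. If $\theta\ne\theta_0$, this flow converges to non-degenerate local minimizers. Their basins are open and the smaller ball is connected, so it contains only one of them.

Thus, for $\theta\ne\theta_0$ near $\theta_0$, every $G_\alpha$ has a unique non-degenerate minimizer. By compactness of $\Delta$ this persists for slightly larger $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(II.b)]
Apply Lemma~\ref{lem:mid} with $\beta=\beta_0$ and $w=0.7$. Then $T=0.3958\ldots$ and $\theta=\theta_1:=1.310\ldots>\theta_0$. For $q=3,4,5$ the values of $P$ exceed $1.018$, $1.049$ and $1.020$. So at $\theta_1$ the model is non-Gibbs for all $\beta\ge\beta_0$.

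By Proposition~\ref{prop:bump}, fix $\theta_2\in(\theta_0,\theta_1)$ with $\bc>\beta_0$. For $\beta$ slightly above $\beta_0$, the model is then Gibbs at small times, non-Gibbs at $t_1$, Gibbs at $t_2$, non-Gibbs on $(t_0,t_R)$, and Gibbs after $t_R$.
\end{proof}

\section{Loss of the Gibbs property without recovery}\label{sec:loss}

\subsection{A necessary condition for Gibbsianness}

\begin{lemma}\label{lem:apriori}
If $\beta\ge\beta_c$ and the model is Gibbs, then
\begin{equation}\label{eq:H}
\theta+q-1\ge e^{\beta-2},\qquad\text{and}\quad\theta\ge9/5\ \text{ if }q=3.
\end{equation}
\end{lemma}

\begin{proof}
Follow $M(\alpha)$ along the segment from $u$ to $e_1$, and put $y=qM_2=\beta-(M_1-M_2)$. At $u$ we have $y=\beta>2$. At $e_1$, \eqref{eq:axis} gives $ym_1\le1$, so $y\le2$ by \eqref{eq:half}. Hence $y=2$ at some point of the segment. There, using $\Gamma_{11}\ge\Gamma_{21}$,
\[
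1\ge\frac q{q-1}\sum_bA_b\Gamma_{b1}(1-\Gamma_{b1})\ge\frac q{q-1}\Gamma_{21}(\beta-M_1)=\frac{2e^{\beta-2}}{e^{\beta-2}+q-1+\theta}.
\]
This is the first bound.

For $q=3$ we may assume $\beta=4\log2$, by Proposition~\ref{prop:beta}. The first bound gives $\theta\ge16e^{-2}-2>0.16$. In Lemma~\ref{lem:mid}, the product $aT$ is a power series in $w$ with non-negative coefficients, so $P$ is concave. We have $P(0.3)>1.03$ and $P(0.752)>1.004$. Moreover $T(0.3)<0.056$ and $9/19<T(0.752)<1/2$. So $u_2$ is bad for all $\theta\in[0.12,9/5]$.
\end{proof}

\subsection{Sharpness of the entry time}

In this subsection $\beta\ge\beta_\sharp$. For $q\ge4$, condition \eqref{eq:H} then implies
\begin{equation}\label{eq:H2}
\theta\ge q\min(q-1,6\beta)\ge3q .
\end{equation}
This is immediate if $\beta\ge2\log q+2$. For $q\ge600$ it follows from $\beta_c>2\log q$ and $qe^{-2}\ge12\log q+1$.

We order $M_1\ge\dots\ge M_q=\mu$, and call a color \emph{empty} if $A_a=0$. Let $j$ be the number of empty colors and $k=q-j$.

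\begin{lemma}\label{lem:geom}
Assume \eqref{eq:H}.
\begin{enumerate}
\item[(a)] If $M\in\D_\theta$ has empty colors, they are the colors with $M_a=\mu$, and $\mu\le\frac14$. If $q\ge4$ or $j=1$, then $\delta:=j\mu/(1-\mu)\le\frac13$.
\item[(b)] If the model is Gibbs, then $\Lambda\le1$ on $\D_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\varphi(M_1)>W$ for every $M\in\beta\Delta$, that is,
\[
X:=(\theta+q-1)\varphi(M_1)>Y:=\sum_{a\ge2}\varphi(M_a).
\]
This is clear if $M_1\le1$. With $U=\beta-M_1$ we have $X\ge M_1e^{U-2}$ and $Y\le\min(U,(q-1)/e)$.

Let $q\ge4$. If $M_1>e$, then $X>e^{U-1}\ge U$. If $1<M_1\le e$, then $X\ge4(q-1)\varphi(e)>(q-1)/e$.

Let $q=3$. If $1<M_1\le\frac52$, then $X\ge3.8\,\varphi(\frac52)>2/e$. If $M_1>\frac52$ and $U\le\frac14$, then $X>\frac13>U$. If $M_1>\frac52$ and $U>\frac14$, then $X\ge\frac{5U}{2e}>\frac{2U}{2+U}\ge Y$. The last step uses $\varphi(s)\le s/(1+s)$ and concavity of $s/(1+s)$.

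(a) Since $\varphi$ is unimodal and $\varphi(M_1)>W$, the empty colors are those with $M_a=\mu$, and $\mu<1$. Moreover $W=\varphi(\mu)$ and
\begin{equation}\label{eq:W}
(\theta+k)\varphi(\mu)=\sum_{a\le k}\varphi(M_a)\le\min(k/e,\beta).
\end{equation}
For $q=3$ this gives $W\le2/(3.8e)<\varphi(\frac14)$. For $q\ge4$, \eqref{eq:H2} gives $jW\le\frac16<\varphi(\frac14)$. So $\mu\le\frac14$, and $\delta=jWe^\mu/(1-\mu)\le1.72\,jW$. The bound on $\delta$ follows in both cases.

(b) Move $M$ along the segment towards $\beta u$. At a zero of $Q=(q+\theta)\varphi(\mu)-\sum_a\varphi(M_a)$ we have $\mu\le\frac14$ by (a). Also $-e^{-2}\le\varphi'(M_a)\le\varphi'(\mu)$. So the derivative of $Q$ in the direction $\beta u-M$ is at least
\[
(\beta/q-\mu)\big[(\theta+1)\varphi'(\mu)-(q-1)e^{-2}\big]>0 .
\]
Hence the set $\D^\circ$ of points of $\D_\theta$ without empty colors is star-shaped, and dense in $\D_\theta$.

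The map $\alpha\mapsto M(\alpha)$ from the interior of $\Delta$ to $\D^\circ$ is continuous, and has the continuous left inverse given by \eqref{eq:A}. Its image is closed in $\D^\circ$, and open by invariance of domain. So the image is $\D^\circ$. Thus every point of $\D^\circ$ is a minimizer and has $\Lambda\le1$.
\end{proof}

The next lemma is the key step. As time advances, the coordinates $A_a$ of the empty colors would become negative. We prevent this by moving mass to them from color $1$, and show that the instability still grows.

\begin{lemma}\label{lem:flow}
Assume \eqref{eq:H}, and let $M\in\D_\theta$ have $\Lambda\ge1$. Then there are $\theta'<\theta$, arbitrarily close to $\theta$, and $M'\in\D_{\theta'}$ with $\Lambda(M',\theta')>\Lambda(M,\theta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:var}, $M_1\ge1$. The case $q=3$, $j=2$ cannot occur, since then $\Lambda\le3\mu<1$ by \eqref{eq:axis}. So $\delta\le\frac13$, where $\delta=0$ if $j=0$.

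\emph{The deformation.} Move $M$ with constant velocity $d$, where $d_a=\mu/(1-\mu)$ for the empty colors, $d_1=-\delta$, and $d_a=0$ otherwise. If $j>0$, adjust $\theta$ so that the equality in \eqref{eq:W} persists. If $j=0$, take $\dot\theta=-(\theta+q)$. For a short while the point stays in the corresponding set $\D_\theta$, and initially $\dot W=W$. Since $-\varphi'\le e^{-2}$ and $\delta\le1.72\,jW$,
\[
\dot\theta=-(\theta+k)-\delta\varphi'(M_1)/W\le-(\theta+k-j/4)<0 .
\]
Further, $\dot z_a=(d_a-\tau)z_a$ with
\[
\tau=\langle x,d\rangle-\dot\theta/\theta\ge1-\delta+(k-j/4)/\theta .
\]

\emph{The derivative of $C$.} Put $R_a=\lambda x_a=We^{M_a}$ and $B_a=A_a\kappa_a(1-\kappa_a)$. By \eqref{eq:stat},
\[
B_a=(1-\kappa_a)(M_a-R_a),\qquad M_a=R_a+(1+z_a)B_a,\qquad\sum_aB_a/\kappa_a=\lambda .
\]
From $\Gamma_b=(1-\kappa_b)x+\kappa_be_b$ we get
\[
C[v]=\sum_aD_a(v_a-\langle x,v\rangle)^2,\qquad D_a=R_a+B_a=(1-\kappa_a)M_a+\kappa_aR_a .
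\]
Fix a non-constant $v$. Adding a constant, we may assume $\langle x,v\rangle=0$ initially. Then
\begin{align*}
\dot C[v]&=\sum_a\dot D_av_a^2-2\Big(\sum_aB_av_a\Big)\Big(\sum_ax_ad_av_a\Big),\\
\dot D_a&=d_a(1-\kappa_a)+(\tau-d_a)\kappa_aB_a+(1+d_a)\kappa_aR_a .
\end{align*}
Put $\xi=\delta/(z_1M_1)$, $c_B=\tau-\xi$ and $c_R=1-\delta-\xi$. We claim that $\dot D_a\ge\kappa_a(c_BB_a+c_RR_a)$ for all $a$. For $a\ge2$ this is clear, because $d_a\ge0$ and $B_a=0$ whenever $d_a\neq0$. For $a=1$ it follows from
\[
\delta(1-\kappa_1)=\kappa_1\xi\big(R_1+(1+z_1)B_1\big),\qquad \xi z_1=\delta/M_1\le\delta .
\]
Let $P_B=\sum_a\kappa_aB_av_a^2$ and $P_R=\sum_a\kappa_aR_av_a^2>0$. By Cauchy--Schwarz,
\[
\Big(\sum_aB_av_a\Big)^2\le\lambda P_B,\qquad\Big(\sum_ax_ad_av_a\Big)^2\le\frac{VP_R}\lambda,
\]
where
\[
V=\frac1\theta\sum_a(1+z_a)d_a^2\le\delta^2\Big(1+\frac2\theta\Big)\le\frac19\Big(1+\frac2\theta\Big).
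\]
Therefore $\dot C[v]\ge c_BP_B+c_RP_R-2\sqrt{VP_BP_R}$. This is positive if $c_B,c_R>0$ and $c_Bc_R>V$.

\emph{The constants.} For $j=0$ we have $V=0$, and the condition holds. For $q\ge4$, \eqref{eq:H2} gives $z_1M_1\ge\theta/q\ge3$. So $\xi\le\frac19$, $c_R\ge\frac59$ and $c_B\ge\frac23-\frac1{12}-\frac19$. Thus $c_Bc_R>0.26$, while $V<0.13$.

For $q=3$ and $j=1$ we have $M_1\ge(\beta-\frac14)/2>1.26$ and $x_1\ge1/(2+e^{-1})$. So $\xi\le0.63/\theta\le0.35$. Hence $c_R>0.31$ and $c_B\ge\frac23+1.12/\theta$. This gives $c_Bc_R>0.2+0.34/\theta>V$.

Taking for $v$ a top eigenvector of $C$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(III.a)]
Define
\[
\theta_\NG=\max\{\theta:\Lambda(M,\theta)\ge1\text{ for some }M\in\D_\theta\}.
\]
The set is bounded and closed in $(0,\infty)$. It is non-empty because the model is not Gibbs at all times. For $\theta>\theta_\NG$ every $G_\alpha$ has a single stationary point, so the model is Gibbs.

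Suppose the model is Gibbs at some $\theta_*<\theta_\NG$. Then \eqref{eq:H} holds for all $\theta\ge\theta_*$. By Lemma~\ref{lem:flow} there are $\theta'>\theta_*$ and a point of $\D_{\theta'}$ with $\Lambda=1+\epsilon>1$. By compactness there is a smallest $\theta''\in[\theta_*,\theta']$ for which $\D_{\theta''}$ contains a point with $\Lambda\ge1+\epsilon$. Lemma~\ref{lem:geom}(b) gives $\theta''>\theta_*$. Lemma~\ref{lem:flow} then contradicts the minimality of $\theta''$.

Finally let $M\in\D_{\theta_\NG}$. For $\theta>\theta_\NG$ it lies in $\D_\theta$, so it is the minimizer for its conditioning \eqref{eq:A}. In the limit it is a minimizer at $\theta_\NG$. By Lemma~\ref{lem:stat}(c) the model is Gibbs at $\theta_\NG$. Also $\max\Lambda=1$ there, so $t_\NG$ is the first time with a degenerate stationary point.
\end{proof}

\subsection{The bad set at large times}

\begin{lemma}\label{lem:wells}
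Let $\mathcal U_1,\dots,\mathcal U_q$ be compact convex sets such that $M_a>\max_{b\ne a}M_b$ on $\mathcal U_a$. Suppose that for each $\alpha\notin\mathcal Y$, the function $G_\alpha$ is strictly convex on every $\mathcal U_a$ and has all its minimizers in $\bigcup_a\mathcal U_a$. Then $\mathcal B(\beta,t)=\mathcal Y$.
\end{lemma}

\begin{proof}
If $\alpha_a$ is the strict maximum of $\alpha$, the minimizers lie in $\mathcal U_a$ by Lemma~\ref{lem:stat}(b). So there is only one, and $\alpha$ is good. A point of $\mathcal Y$ is a limit of such points for two different values of $a$. It is bad by the continuity in Lemma~\ref{lem:good}.
\end{proof}

For $\beta>\beta_c$ and $\theta=0$, the potential has exactly $q$ minimizers. They are non-degenerate, and each has one strictly largest coordinate \cite{EW}; see also \cite{GRW}. As $\theta\to0$, $G_\alpha$ converges to this potential in $C^2$, uniformly in $\alpha$. So Lemma~\ref{lem:wells} applies to small balls around these minimizers. This proves (III.b) and completes the proof of Theorem~\ref{thm:main}.

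\section{Very low temperatures}\label{sec:low}

\subsection{The entry time}

\begin{proof}[Proof of Theorem~\ref{thm:low}(a)]
The lower bound on $g_\NG$ follows from Lemma~\ref{lem:apriori}. For the upper bound let $g=\beta-2+\epsilon$ with $\epsilon\ge0$. Let $M\in\D_\theta$ be ordered, and put $U=\beta-M_1$ and $L_b=U+M_b$.

For $a\notin\{1,b\}$ we have $\Gamma_{ba}\le e^{M_a-M_b-g}\le e^{2-\beta/2}$. For $b\ge2$ we have $A_b\Gamma_{bb}\le M_b$ and $\Gamma_{b1}\le(1+e^{\epsilon+L_b-2})^{-1}$. Since $\Var_\Gamma(v)=\sum_{a<c}\Gamma_a\Gamma_c(v_a-v_c)^2$, it follows that
\[
C[v]\le\sum_{b\ge2}\frac{M_b(v_b-v_1)^2}{1+e^{\epsilon+L_b-2}}+O(\beta e^{-\beta/2})|v|^2 .
\]
Now $(v_b-v_1)^2\le L_b(v_b^2/M_b+v_1^2/U)$. Also $1+e^{\epsilon+L-2}\ge e^{\epsilon/2}L$, by the tangent line of the exponential at $\epsilon/2$. Hence $\Lambda\le e^{-\epsilon/2}+O(\beta e^{-\beta/2})$. This is below $1$ once $\epsilon$ exceeds a suitable multiple of $\beta e^{-\beta/2}$.
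\end{proof}

\subsection{The limiting trajectory}

With $h=g/\beta$ we have, uniformly,
\[
\beta^{-2}G_\alpha(\beta m)=J_{\alpha,h}(m)+O(1/\beta),\qquad J_{\alpha,h}(m)=\tfrac12|m|^2-\sum_b\alpha_b\max_a(m_a+h1_{a=b}).
\]

\begin{lemma}\label{lem:zero}
Let $0\le h<1$. Every minimizer of $J_{\alpha,h}$ is $\alpha$ or a vertex. The point $\alpha$, if it is not a vertex, is a minimizer exactly when $h\ge h_*(\alpha)$. A vertex $e_a$ with $\alpha_a$ maximal is a minimizer exactly when $h\le h_*(\alpha)$. For $h>0$ no other vertex is a minimizer.
\end{lemma}

\begin{proof}
The minimizers are the image measures $m$ of $\alpha$ under those maps $\pi$ from $\operatorname{supp}\alpha$ to $\{1,\dots,q\}$ which maximize
\[
V(\pi)=\tfrac12|m|^2+h\sum_{b:\pi(b)=b}\alpha_b .
\]
Suppose an optimal $\pi$ has $\pi(b)=a\ne b$. Resetting $\pi(b)=b$ changes $V$ by $\alpha_b(h+\alpha_b+m_b-m_a)$. So $m_a>h$.

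Suppose another color $c$ is moved to some $c'\notin\{a,c\}$. Redirecting $c$ to $a$ changes $V$ by at least $\alpha_c(m_a-m_{c'}+\alpha_c)$. Redirecting $b$ to $c'$ changes it by at least $\alpha_b(m_{c'}-m_a+\alpha_b)$. One of these is positive, which is impossible. So if $\pi(c)\ne a$, then $\pi(c)=c$ and $m_c=\alpha_c$. Moving $c$ to $a$ then gains $\alpha_c(m_a-h)>0$, again impossible.

Hence $\pi$ is the identity, with $V=\frac12|\alpha|^2+h$, or a constant $a$, with $V=\frac12+h\alpha_a$. Comparing these values proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}(b)]
Let $\alpha\notin\mathcal S_h$. Then $J_{\alpha,h}$ has a unique minimizer. It is either a vertex, or $\alpha$ with $\max_a\alpha_a\le h_*(\alpha)<h$. In both cases each maximum in the definition of $J_{\alpha,h}$ is attained at a single index there. So $C$ is exponentially small for $M/\beta$ in a fixed neighborhood of that point. Hence $G_\alpha$ has a unique minimizer for large $\beta$. This is uniform on compact sets disjoint from $\mathcal S_h$.

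Let $\alpha\in\mathcal S_h$; it is not a vertex. If $\alpha=\alpha_1e_1+(1-\alpha_1)\nu$ with $\alpha_1$ maximal and $\nu_1=0$, then
\[
h_*(\alpha)=1-\tfrac12(1-\alpha_1)(1+|\nu|^2),
\]
which increases strictly towards $e_1$. If $\alpha\notin\mathcal Y$, we can therefore find nearby points on both sides of the level $h_*=h$. If $\alpha\in\mathcal Y$, we move slightly towards two different vertices with maximal $\alpha_a$.

In both cases we get two points, arbitrarily close to $\alpha$, whose rescaled minimizers tend to different limits. By Lemma~\ref{lem:zero}, for large $\beta$ all rescaled minimizers along the segment between them lie in small disjoint neighborhoods of $\alpha$ and of the vertices. The two endpoints use different neighborhoods. So no continuous selection exists, and the segment contains a bad point by Lemma~\ref{lem:good}.
\end{proof}

\subsection{The Ellis--Wang line}

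\begin{proof}[Proof of Theorem~\ref{thm:low}(c)]
The difference $G_u(M)-G_u(\beta u)$ depends on $\theta$ only through
\[
-\frac\beta q\sum_b\log\Big(1+\frac\theta{\theta+q}(qx_b-1)\Big).
\]
This is strictly increasing in $\theta$ for $x\ne u$, by convexity in $\theta/(\theta+q)$. So for $\beta>\beta_c$ there is $\theta_\EW>0$ such that $\beta u$ is the unique minimizer of $G_u$ for $\theta>\theta_\EW$, and is not a minimizer for $\theta<\theta_\EW$. Since $h_*(u_k)=\frac12$ for $k\ge2$, the preceding subsection gives $g_\EW/\beta\to\frac12$.

Let $\theta\le\theta_\EW$ with $\beta$ large, so that $h\le0.6$. Every $G_\alpha$ is strictly convex on $\mathcal U_a=\{M:|M/\beta-e_a|_\infty\le0.1\}$, because $\Gamma_{bc}\le e^{-0.2\beta}$ there for $c\ne a$. Let $\hat M$ minimize $G_u$ on $\mathcal U_1$; then $\hat M/\beta\to e_1$. Let $\mathcal V$ be the closure of the set of ordered $M\in\beta\Delta$ outside $\mathcal U_1$. Put
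\[
\delta_k=\min_{\mathcal V}G_{u_k}-G_{u_k}(\hat M).
\]
By Lemma~\ref{lem:zero}, the rescaled minimizers of $G_u$ are close to a vertex or, when $h$ is near $\frac12$, close to $u$. In the latter case strict convexity shows that the minimizer is $\beta u$ itself. Hence $\delta_q\ge0$, with equality at $\theta_\EW$.

We claim that $\delta_k>0$ for all $k<q$. It suffices to consider sequences $\beta\to\infty$ along which $h$ converges. If $k=1$, or if the limit of $h$ is below $\frac12$, then $\delta_k\ge c\beta^2$ by Lemma~\ref{lem:zero}.

Let $k\ge2$ and $h\to\frac12$. The minimum over $\mathcal V$ is then attained within $o(\beta)$ of $\beta u_k$. Within $o(\beta)$ of $\beta u_k$ and of $\beta e_1$, respectively,
\begin{align*}
G_{u_k}(M)&=\tfrac12|M-\beta u_k|^2-\frac{\beta^2}{2k}-\beta g-\mathcal E(M),\\
G_{u_k}(M)&=\tfrac12|M-\beta e_1|^2-\frac{\beta^2}2-\frac{\beta g}k-\mathcal E'(M).
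\end{align*}
Here $\mathcal E$, $\mathcal E'$ and their gradients are at most $e^{-\beta/2+o(\beta)}$. In particular $|\hat M-\beta e_1|\le e^{-\beta/2+o(\beta)}$. Up to errors $O(e^{-(1/2+c)\beta})$ with $c=c(q)>0$, we have $\mathcal E(\beta u_k)=\beta(k-1)e^{-g}$ and $\mathcal E'(\beta e_1)=\beta\frac{k-1}ke^{g-\beta}$. Therefore
\begin{equation}\label{eq:deltak}
\frac k{k-1}\,\frac{\delta_k}\beta=\frac\beta2-g+e^{g-\beta}-ke^{-g}+O(e^{-(1/2+c)\beta}),\qquad2\le k\le q .
\end{equation}
For $k<q$ this exceeds the value at $k=q$ by $(q-k+o(1))e^{-g}$. This proves the claim.

An ordered $\alpha\ne u$ is a convex combination of $u_1,\dots,u_q$ with positive weight on some $k<q$. Since $G_\alpha$ is affine in $\alpha$, it exceeds $G_\alpha(\hat M)$ everywhere on $\mathcal V$. By Lemma~\ref{lem:stat}(b) and symmetry, all its minimizers lie in $\bigcup_a\mathcal U_a$. Lemma~\ref{lem:wells} now gives $\mathcal B(\beta,t)=\mathcal Y$. Finally, setting $\delta_q=0$ in \eqref{eq:deltak} gives the expansion of $g_\EW$.
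\end{proof}

\end{document}
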